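\documentclass[11pt]{amsart}

\usepackage{amsfonts,amssymb,amsthm,amsmath}
\usepackage{indentfirst}

\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{Thm}[equation]{Theorem}
\newtheorem{Prop}[equation]{Proposition}
\newtheorem{Lem}[equation]{Lemma}

\newcommand{\Z}{\mathbb Z}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\Nm}{\mathrm{Nm}}
\newcommand{\Ainv}{\mathcal A^{\mathrm{inv}}}
\newcommand{\mat}[4]{\begin{pmatrix}#1&#2\\#3&#4\end{pmatrix}}
\newcommand{\smat}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}

\begin{document}

\title[A Short Proof of Zhang's Isomorphism]{A Short Proof of Zhang's Isomorphism
between Scalar-Valued and Vector-Valued Modular Forms}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary: 11F27, 11F30}
\keywords{Weil representation, discriminant form, weakly holomorphic modular form,
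plus space.}

\begin{abstract}
Y.~Zhang proved that the invariant weakly holomorphic modular forms for the Weil
representation of a real quadratic field correspond bijectively to the
scalar-valued forms that satisfy an $\epsilon$-condition. We give a short proof of
this theorem for every discriminant and every even weight. It uses no formula for
the Weil representation at a general matrix, no partial Atkin--Lehner operators,
no Gauss sums and no enumeration of cusps. We close with an illustration at
level $12$.
\end{abstract}

\maketitle

\section*{Introduction}

\noindent
The input of Borcherds's automorphic products \cite{Bo} is a modular form for a
Weil representation, while computations are usually easier with scalar-valued
forms. Two natural maps connect the two kinds of forms. One, called $\phi$ below,
adds up the components of a vector-valued form. The other, called $\psi$, averages
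a scalar-valued form over $\Gamma_0(N)\backslash\SL_2(\Z)$. One would like to know
on which spaces they invert each other.

Bruinier and Bundschuh \cite{BB}, using an idea of Krieg \cite{Kr}, answered this
for odd prime discriminants. For square-free level, Scheithauer \cite{Sch2} showed
that $\psi$ reaches every form that is invariant under the automorphisms of the
discriminant form. Zhang \cite[Theorem 3.16]{Zh1} settled the case of the norm form
of an arbitrary real quadratic field: $\phi$ and $\psi$ are inverse isomorphisms
between the invariant forms and the forms with $\epsilon$-condition. His proof first
turns the $\epsilon$-condition into a system of eigenvalue equations, by means of
$U$-operators, Atkin--Lehner operators and Gauss sums. It then evaluates both
$\psi\circ\phi$ and $\phi\circ\psi$ one cusp at a time, with Scheithauer's formula
\cite[Theorem 4.7]{Sch1} for the action of a general matrix. The extensions to other
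sign vectors \cite{Zh2} and to half-integral weight \cite{Zh3} take the same route.
Twisted versions of $\phi$ are studied in \cite{SW}. More general lifts are
constructed in \cite{St}, whose proofs we have not compared with ours.

In this note we prove Zhang's theorem in full (Theorem \ref{Main}) without these
tools. The point is that only the components of $\psi(f)$ whose norm has exact
denominator $N$ have to be computed. To such a component only the cosets of the
matrices $ST^j$ contribute, and their sum simply selects an arithmetic progression
of Fourier coefficients of $f$ (Proposition \ref{Psi}). So $\phi(\psi(f))$ and $f$
have the same coefficients at all indices prime to $N$. As the character is
primitive, they are equal (Lemma \ref{Vanishing}). The other composition needs no
computation, because $\phi$ is visibly injective. Beyond textbook facts, we quote
only the classical formula \eqref{Character}, which is already needed to define
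$\phi$ and $\psi$.

The ingredients have precedents. The closest is the determination of the lifts of
cuspidal newforms of square-free level by Bundschuh \cite{Bu} and Ehlen
\cite[Theorem 5.4]{Eh}. To our recollection the idea of comparing only coefficients
prime to the level occurs there, together with newform theory, and we do not claim
it. Lemma \ref{Vanishing} is classical for holomorphic forms
\cite[Theorem 4.6.8]{Mi}. We prove it directly, borrowing from Carlton \cite{Ca} the
use of the product decomposition of $\SL_2(\Z/N\Z)$. The conjugation in Proposition
\ref{Psi} is the usual device for bounding the support of a Whittaker function.
Lemma \ref{Norms} and Proposition \ref{Phi} are elementary and appear in substance
in \cite{Zh1}; we prove them again. Our contribution is to show that these few
steps give the whole theorem, including even discriminants and poles at the cusps.

The note is arranged as follows. Sections 1 and 2 introduce the scalar-valued and
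the vector-valued forms, with one lemma each. Section 3 proves the theorem, and
Section 4 illustrates it at level $12$.

\section{Scalar-Valued Modular Forms}

\noindent
Throughout, $N_1>1$ is a square-free integer, $N$ is the discriminant of
$K=\mathbb Q(\sqrt{N_1})$, and $k$ is an even integer. The letters $p$ and $\ell$
stand for prime divisors of $N$, and $N_p$ is the largest power of $p$ dividing $N$.
We write $\omega(m)$ for the number of primes dividing $m$, and put
\[s(n)=2^{\omega((n,N))},\qquad e(x)=e^{2\pi ix},\qquad q=e(\tau).\]

The character $\chi=\left(\frac N\cdot\right)$ is even, and $\chi=\prod_p\chi_p$
with $\chi_p$ primitive modulo $N_p$. For odd $p$, $\chi_p$ is the Legendre symbol.
For even $N$, the factor $\chi_2$ is $\left(\frac{-4}\cdot\right)$,
$\left(\frac{8}\cdot\right)$ or $\left(\frac{-8}\cdot\right)$ according as
$N_1\equiv3\pmod4$, $N_1\equiv2\pmod8$ or $N_1\equiv6\pmod8$.

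For a real matrix $M=\smat abcd$ of positive determinant, let
$(f|M)(\tau)=(\det M)^{k/2}(c\tau+d)^{-k}f(M\tau)$. We use the matrices
\[S=\mat0{-1}10,\qquad T=\mat1101,\qquad W(N)=\mat0{-1}N0.\]
Let $A(N,k,\chi)$ consist of the holomorphic functions $f$ on the upper half plane
that satisfy $f|M=\chi(d)f$ for $M\in\Gamma_0(N)$ and are meromorphic at the cusps.
Since $\chi$ is real, $W(N)$ preserves this space. For a vector of signs
$\delta=(\delta_p)_{p\mid N}$, let $A^\delta(N,k,\chi)$ be the subspace of forms
$\sum_na(n)q^n$ such that
\[a(n)=0\quad\text{whenever }\chi_p(n)=-\delta_p\text{ for some }p.\]
The two sign vectors of interest are
\[\epsilon_p=\chi_p(-1)\qquad\text{and}\qquad\epsilon_p^*=1.\]
In \cite{Zh1} the sign $\epsilon_2$ is defined by cases. That definition agrees with
this one because $\prod_p\chi_p(-1)=1$.

\begin{Lem}\label{Vanishing}
If $f=\sum_na(n)q^n\in A(N,k,\chi)$ and $a(n)=0$ for all $n$ prime to $N$, then
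$f=0$.
\end{Lem}
\begin{proof}
The function $g(\tau)=f(\tau/N)$ satisfies $g|M=\chi(d)g$ for all $M\in\SL_2(\Z)$
with $N\mid b$. In particular it is invariant under $\Gamma(N)$. On the
$\Gamma(N)$-invariant functions we have an action of
\[\SL_2(\Z)/\Gamma(N)=\prod_pG_p,\qquad G_p=\SL_2(\Z/N_p\Z).\]
The element $T^{N/p}$ lies in the factor $G_p$ and multiplies $e(n\tau/N)$ by
$e(n/p)$. So the hypothesis gives $g|\prod_p(1-T^{N/p})=0$.

Suppose that $g\neq0$. Let $P$ be a set of prime divisors of $N$, possibly empty,
that is maximal with
\[h=g\Big|\prod_{\ell\in P}(1-T^{N/\ell})\neq0.\]
Some $p\mid N$ lies outside $P$. Put $t=N/p$; then $h|T^t=h$ by maximality. Since
$G_p$ commutes with $G_\ell$ for $\ell\in P$, a lower triangular matrix
$\smat a0cd\in G_p$ multiplies $h$ by $\chi_p(d)$, as it does $g$.

As $\chi_p$ is primitive, there is a unit $u$ modulo $N_p$ with
$u\equiv1\pmod{N_p/p}$ and $\chi_p(u)=-1$. In $\Z/N_p\Z$ the element $t$ is $N_p/p$
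times a unit, so $u=1+tx$ for some $x$. In $G_p$ we have
\[\mat1t01\mat10x1\mat1{-tu^{-1}}01=\mat u0x{u^{-1}}.\]
The three factors on the left fix $h$, the outer two being powers of $T^t$. The
right side sends $h$ to $-h$. This contradicts $h\ne0$.
\end{proof}

\section{Modular Forms for the Weil Representations}

\noindent
Let $\mathcal O$ be the ring of integers of $K$, let
$\mathfrak d=\sqrt N\mathcal O$ be the different, and let $\Nm$ be the norm. The even
lattice $(\mathcal O,\Nm)$ has signature $(1,1)$ and level $N$. Its discriminant
form is the group $D=\mathfrak d^{-1}/\mathcal O$, of order $N$, with the quadratic
form $\Nm\bmod1$. (The hyperbolic plane added in \cite{Zh1} does not change $D$.)
Let $\Aut(D)$ be the group of automorphisms of $D$ that preserve this form.

We treat the Weil representation $\rho_D$ and its dual $\rho_D^*$ together. Fix
$\kappa\in\{\pm1\}$ and put
\[Q(\gamma)=-\kappa\,\Nm(\gamma)\bmod1,\qquad\delta_p=\chi_p(\kappa).\]
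Let $(\beta,\gamma)=Q(\beta+\gamma)-Q(\beta)-Q(\gamma)$, and let $\rho$ be the
unitary representation of $\SL_2(\Z)$ on $\mathbb C[D]$ given on the standard basis
by
\[\rho(T)e_\gamma=e(Q(\gamma))e_\gamma,\qquad
\rho(S)e_\gamma=\frac1{\sqrt N}\sum_{\beta\in D}e(-(\beta,\gamma))e_\beta.\]
Then $(\rho,\delta)=(\rho_D,\epsilon)$ for $\kappa=-1$, and
$(\rho,\delta)=(\rho_D^*,\epsilon^*)$ for $\kappa=1$. The formulas show that $\rho$
commutes with $\Aut(D)$. It is classical that
\begin{equation}\label{Character}
\rho(M)e_0=\chi(d)e_0\qquad\text{for }M=\mat abcd\in\Gamma_0(N);
\end{equation}
see \cite[Proposition 4.5]{Sch1} with $\gamma=0$. The two cases of
\eqref{Character} are complex conjugates of each other.

For $n\in\Z$, let
\[D(n)=\{\gamma\in D: Q(\gamma)\equiv n/N\bmod 1\}.\]
The space $\mathcal A(k,\rho)$ consists of the holomorphic functions
$F=\sum_\gamma F_\gamma e_\gamma$ on the upper half plane such that $F|M=\rho(M)F$
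for all $M\in\SL_2(\Z)$ and such that each expansion
\[F_\gamma(\tau)=\sum_{n\,:\,\gamma\in D(n)}c_F(\gamma,n)\,e(n\tau/N)\]
has only finitely many nonzero terms with $n<0$. The forms fixed by $\Aut(D)$ make
up the subspace $\Ainv(k,\rho)$.

\begin{Lem}\label{Norms}
The set $D(n)$ is empty if $\chi_p(n)=-\delta_p$ for some $p$. Otherwise it is a
single $\Aut(D)$-orbit with $2^{\omega(N)}/s(n)$ elements.
\end{Lem}
\begin{proof}
The map $z\mapsto z/\sqrt N$ identifies $\mathcal O/\mathfrak d$ with $D$, and the
solutions of $\Nm(z)\equiv\kappa n\pmod N$ with $D(n)$. We have
$\mathcal O/\mathfrak d=\prod_pR_p$, where
$R_p=\mathcal O/(\mathfrak d+N_p\mathcal O)$ has $N_p$ elements, and
$\Nm(z)\bmod N_p$ depends only on the image of $z$ in $R_p$. We claim that the
fibre of $\Nm\colon R_p\to\Z/N_p\Z$ over $m$ has $1+\chi_p(m)$ elements, and that a
norm-preserving automorphism of the additive group $R_p$ exchanges them when there
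are two.

(1) If $p$ is odd, then $R_p=\Z/p\Z$ and the norm is $x^2$. The claim holds with the
automorphism $-1$.

(2) If $N_p=4$, then $z=x+y\sqrt{N_1}$ with $x,y$ modulo $2$, and the norm is
$x^2+y^2\bmod4$. The values $0$ and $2$ occur once and the value $1$ twice. The
claim holds with the exchange of $x$ and $y$.

(3) If $N_p=8$, then $z=x+y\sqrt{N_1}$ with $x$ modulo $4$ and $y$ modulo $2$, and
the norm is $x^2-N_1y^2\bmod8$. Even $x$ gives each even residue once. Odd $x$ gives
$1$ and $1-N_1$ twice each, and these two residues form the kernel of $\chi_2$. The
claim holds with the automorphism $-1$.

Now $D(n)$ is the product of the fibres over $\kappa n$. Hence it has
$\prod_p(1+\delta_p\chi_p(n))$ elements, and products of the above automorphisms
permute them transitively.
\end{proof}

\section{The Isomorphism Theorem}

\noindent
Following \cite{Zh1}, define $\phi\colon\Ainv(k,\rho)\to A(N,k,\chi)$ and
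$\psi\colon A(N,k,\chi)\to\Ainv(k,\rho)$ by
\begin{align*}
\phi(F)&=2^{-\omega(N)}N^{-\frac{k-1}2}F_0|W(N),\\
\psi(f)&=N^{\frac{k-1}2}\sum_{M\in\Gamma_0(N)\backslash\SL_2(\Z)}
\bigl(f|W(N)M\bigr)\,\rho(M^{-1})e_0.
\end{align*}
These maps are well defined. By \eqref{Character} and unitarity, $F_0$ transforms
under $\Gamma_0(N)$ with character $\chi$. It is meromorphic at the cusps because
each $F_0|M$, $M\in\SL_2(\Z)$, is a linear combination of the $F_\gamma$. Again by
\eqref{Character}, each term of $\psi(f)$ depends only on the coset of $M$, and
reindexing the sum gives $\psi(f)|M'=\rho(M')\psi(f)$ for $M'\in\SL_2(\Z)$. Each term
is meromorphic at $\infty$, and is fixed by $\Aut(D)$ since this group fixes $e_0$
and commutes with $\rho$.

\begin{Prop}\label{Phi}
Let $F\in\Ainv(k,\rho)$ and $\phi(F)=\sum_nb(n)q^n$. Then
$\phi(F)\in A^\delta(N,k,\chi)$ and
\[c_F(\gamma,n)=s(n)b(n)\qquad\text{for all }n\in\Z\text{ and }\gamma\in D(n).\]
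Hence $\phi$ is injective.
\end{Prop}
\begin{proof}
From $W(N)=S\smat N001$ and $F_0|S=N^{-1/2}\sum_\gamma F_\gamma$ we get
$\phi(F)=2^{-\omega(N)}\sum_\gamma F_\gamma(N\tau)$, that is,
\[b(n)=2^{-\omega(N)}\sum_{\gamma\in D(n)}c_F(\gamma,n).\]
By Lemma \ref{Norms}, this sum is empty if $\chi_p(n)=-\delta_p$ for some $p$, and
otherwise consists of $2^{\omega(N)}/s(n)$ equal terms.
\end{proof}

\begin{Prop}\label{Psi}
Let $f=\sum_na(n)q^n\in A(N,k,\chi)$ and $F=\psi(f)$. Then
\[c_F(\gamma,n)=a(n)\qquad\text{for all }n\text{ prime to }N
\text{ and }\gamma\in D(n).\]
\end{Prop}
\begin{proof}
Fix such $n$ and $\gamma$, and let $M=\smat abcd\in\SL_2(\Z)$. Suppose first that
some $p\mid N$ divides $c$, and put $t=N/p$. Then $N\mid ct$, so
\[MT^tM^{-1}=\mat{1-act}{a^2t}{-c^2t}{1+act}\equiv\mat1{a^2t}01\pmod N.\]
By \eqref{Character} this matrix fixes $e_0$, which means that $\rho(T^t)$ fixes
$\rho(M^{-1})e_0$. But $\rho(T^t)$ is diagonal and multiplies $e_\gamma$ by
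$e(n/p)\neq1$. Hence the $\gamma$-coordinate of $\rho(M^{-1})e_0$ is zero, and $M$
contributes nothing to $F_\gamma$.

The remaining cosets, those with $(c,N)=1$, are represented by
$ST^j=\smat0{-1}1j$ with $j$ modulo $N$; indeed $M\in\Gamma_0(N)ST^j$ exactly when
$cj\equiv d\pmod N$. The $\gamma$-coordinate of $\rho(T^{-j}S^{-1})e_0$ is
$N^{-1/2}e(-jn/N)$. Since $W(N)S=-\smat100N$ and $k$ is even, we have
$f|W(N)ST^j=N^{-k/2}f((\tau+j)/N)$. Therefore
\[F_\gamma(\tau)=\frac1N\sum_{j\bmod N}e\Bigl(-\frac{jn}N\Bigr)
f\Bigl(\frac{\tau+j}N\Bigr)=\sum_{m\equiv n\bmod N}a(m)\,e(m\tau/N).\qedhere\]
\end{proof}

\begin{Thm}[Zhang]\label{Main}
The map $\phi$ is an isomorphism from $\Ainv(k,\rho_D)$ onto
$A^\epsilon(N,k,\chi)$, and likewise from $\Ainv(k,\rho_D^*)$ onto
$A^{\epsilon^*}(N,k,\chi)$. In both cases its inverse is the restriction of $\psi$,
which sends $f=\sum_na(n)q^n$ to the form with components
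\begin{align*}
F_\gamma(\tau)&=\sum_{n\equiv NQ(\gamma)\bmod N}s(n)a(n)\,e(n\tau/N)\\
&=s(NQ(\gamma))\sum_{n\equiv NQ(\gamma)\bmod N}a(n)\,e(n\tau/N).
\end{align*}
Here $Q=\Nm$ for $\rho_D$ and $Q=-\Nm$ for $\rho_D^*$.
\end{Thm}
\begin{proof}
Let $f=\sum_na(n)q^n\in A^\delta(N,k,\chi)$, and put $F=\psi(f)$ and
$\phi(F)=\sum_nb(n)q^n$. Let $n$ be prime to $N$. If $D(n)$ is empty, then
$a(n)=0=b(n)$ by Lemma \ref{Norms}, as both $f$ and $\phi(F)$ lie in
$A^\delta(N,k,\chi)$. If $D(n)$ contains an element $\gamma$, then
$b(n)=c_F(\gamma,n)=a(n)$ by Propositions \ref{Phi} and \ref{Psi}, since $s(n)=1$.
Lemma \ref{Vanishing}, applied to $\phi(F)-f$, now gives $\phi(\psi(f))=f$.

Thus the injective map $\phi\colon\Ainv(k,\rho)\to A^\delta(N,k,\chi)$ is also
surjective, and $\psi$ is its inverse. As $b(n)=a(n)$ for all $n$, the formula for
$F_\gamma$ is that of Proposition \ref{Phi}.
\end{proof}

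\section{An Example}

\noindent
Take $N=12$ and $\rho=\rho_D$, so that $\epsilon_2=\epsilon_3=-1$. In
\cite[Section 5]{Zh1} one finds the form
\[f_1=q^{-1}+1+2q^2+q^3-2q^6-2q^8+O(q^{12})\in A^\epsilon(12,0,\chi).\]
The set $D(n)$ is nonempty for six residues $n$ modulo $12$. The table lists them,
with the leading term of the component $F_\gamma$ of $\psi(f_1)$ for
$\gamma\in D(n)$.
\[
\renewcommand{\arraystretch}{1.25}
\begin{array}{c|cccccc}
n\bmod12&0&2&3&6&8&11\\
\hline
|D(n)|&1&2&2&1&2&4\\
s(n)&4&2&2&4&2&1\\
\text{leading term}&4&4q^{1/6}&2q^{1/4}&-8q^{1/2}&-4q^{2/3}&q^{-1/12}
\end{array}
\]
Our proof computes only the last column from the definition of $\psi$, and $12$ of
the $24$ cosets enter that computation. Lemma \ref{Vanishing} and Proposition
\ref{Phi} then force the other five columns.

\end{document}
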